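# Origin of inhomogeneous inflationary cosmology from a flat noncompact Kaluza-Klein vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow-roll FRW inflation is known to be induced by a flat 5D vacuum. We show that the same vacuum induces every globally hyperbolic 4D spacetime, exactly and globally, on an immersed hypersurface of class $C^{1,\alpha}$, for any $\alpha<1/409$. A spatially compact universe embeds properly if and only if its Cauchy surface embeds in $\mathbb R^4$. The proof rests on a Nash-Kuiper theorem for timelike hypersurfaces, with a condition that is both necessary and sufficient. The relation $3/(8\pi G\psi^2)\simeq V(\phi)$ for the fifth coordinate extends, with explicit bounds, to perturbed universes. In contrast, single-field inflation on a $C^2$ hypersurface is necessarily FRW.

Pacs numbers: 04.20.Cv, 04.50.-h, 98.80.Cq

## I. Introduction

In Kaluza-Klein theory without the cylinder condition, our universe is a hypersurface of an empty 5D space and its matter has a geometrical origin [1]. The usual support for this idea is the Campbell-Magaard theorem [2], by which an analytic spacetime embeds locally in some Ricci-flat 5D space. That space is curved in general, and it changes with the spacetime to be embedded. Non-analytic metrics were treated in [3] with more extra dimensions.

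For inflation, a single vacuum has been proposed. Ledesma and Bellini (LB) [4] introduced a flat 5D metric whose fifth coordinate $\psi$ plays the role of the Hubble radius. Madriz Aguilar and Bellini [5] applied it to slow-roll Friedmann-Robertson-Walker (FRW) models and obtained $3/(8\pi G\psi^2)\simeq V(\phi)$. Exact embeddings of FRW metrics in flat 5D space are classical [6]. However, they leave out the inhomogeneities that inflation is meant to explain.

Smooth embeddings of less symmetric spacetimes in flat space need more room. No curved solution of the 4D vacuum equations fits in five dimensions [7]. Müller and Sánchez [8] embedded every globally hyperbolic spacetime in a Minkowski space of large dimension, and a recent explicit embedding of the Kerr metric uses twelve dimensions [9].

In Riemannian geometry, Nash [10] and Kuiper [11] found that one extra dimension is enough if the hypersurface is only $C^1$. There are $C^{1,\alpha}$ versions for bounded domains and compact manifolds [12,13]. Combined with the construction of [8], the Nash-Kuiper theorem still needs six dimensions in general. Gromov's theorem for indefinite metrics [14] assumes normal directions of both signs, and therefore a second time. Boukholkhal [15] treated compact *spacelike* submanifolds of Lorentzian spaces. Kaluza-Klein theory needs a noncompact *timelike* hypersurface, which none of these theorems covers.

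This paper solves that case. In Sect. II we recall the LB vacuum and determine exactly which maps can be approximated by isometric ones. In Sect. III we induce arbitrary globally hyperbolic universes, estimate the fifth coordinate during slow roll, and show that smoothness singles out FRW cosmology. Sect. IV contains examples and Sect. V some final comments.

## II. The formalism and its extension to arbitrary metrics

### A. The 5D vacuum and short maps

We use the signature $(-,+,\dots,+)$. The LB metric is

$$\eta=-\psi^2dN^2+\psi^2e^{2N}d\mathbf r^2+d\psi^2=-du\,dv+u^2d\mathbf r^2, \tag{1}$$

where $u=\psi e^N$ and $v=-\psi e^{-N}$, so that $\psi^2=-uv$. The coordinates defined by $X^0+X^4=u$, $X^0-X^4=v+u|\mathbf r|^2$ and $X^i=ur^i$ are inertial. They identify the LB vacuum with the open region $X^0+X^4>0$, $\eta(X,X)>0$ of Minkowski space $\mathbb R^{1,4}$.

In this section $(M,g)$ is any smooth time-oriented Lorentzian manifold of dimension $n\ge2$. The *defect* of a map $f:M\to\mathbb R^{1,n}$ is

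$$D=g-f^*\eta .$$

We call $f$ *isometric* if $D=0$, *short* if $D\ge0$, and *strictly short* if $D>0$. These inequalities between quadratic forms refer to all tangent vectors. Distances $|f-f'|$ are Euclidean distances in a fixed inertial frame, and $\varepsilon$ always denotes a positive continuous function on $M$. The class $C^{1,\alpha}$ consists of maps whose first derivatives are locally Hölder continuous with exponent $\alpha>0$.

If $f$ is a short immersion, its tangent planes contain timelike vectors. Hence $h=f^*\eta$ is Lorentzian and the unit normal $\nu$ is spacelike. Every form between $h$ and $g$ is also Lorentzian, because it is positive on a hyperplane and negative on a line.

We need two standard facts, which go back to Nash [10].

**(F1)** *Let $D>0$ be smooth. There is a locally finite decomposition*

$$T=\sum_j\chi_j^2\,L_j(T)\,d\theta_j^2,\qquad L_j(D)>0, \tag{2}$$

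*valid for every symmetric form $T$. Each $\chi_j$ has compact support in a ball, on which $\theta_j$ is a smooth function and $L_j$ a smooth field of linear functionals. The indices fall into $J=n(n+1)^2/2$ classes, with disjoint supports within each class.*

Indeed, at a given point take $n(n+1)/2$ covectors whose squares form a basis of the symmetric forms. After a linear transformation, the sum of these squares is $D$. Extend the covectors as differentials. On a small ball their squares remain a basis, in which $D$ has positive coefficients. A fine triangulation gives a locally finite refinement of this cover made of $n+1$ families of disjoint open sets. A subordinate partition $\sum\chi^2=1$ yields (2).

**(F2)** *Given an embedding $f_0$ and an open cover of $M$, there is an $\varepsilon$ with the following property. Every continuous $f$ with $|f-f_0|<\varepsilon$ that is injective on each member of the cover is a homeomorphism onto its image.*

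To see this, take a locally finite refinement by relatively compact open sets $O_i$, and compact sets $Q_i\subset O_i$ that cover $M$. The distance $d_i$ from $f_0(Q_i)$ to $f_0(M\setminus O_i)$ is positive. Choose $\varepsilon\le d_i/4$ on $Q_i$. If $p\in Q_i$ and $q\in Q_j$ lie in no common $O_l$, then $|f_0(p)-f_0(q)|\ge\max(d_i,d_j)$, so $|f(p)-f(q)|\ge d_i/2$. This gives injectivity and continuity of the inverse.

### B. Corrugations across the light cone

We want to add a term $\xi^2d\theta^2$ to the induced metric. The covector $d\theta$ may change its causal character from point to point, so a single formula must cover all three cases.

The Bessel function $J_0(\sqrt y)=1-y/4+\dots$ is entire in $y$. Near $z=0$, the equation $\sqrt{1+z}\,J_0(\sqrt y)=1$ therefore has an analytic solution $y=z\,q(z)^2$, with $q(0)=\sqrt2$. Define

$$A(z,s)=\frac{\sqrt{1+z}\,\cos(\sqrt z\,q\sin s)-1}{z},\qquad B(z,s)=\frac{\sqrt{1+z}\,\sin(\sqrt z\,q\sin s)}{\sqrt z}.$$

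Both functions are real and analytic for $z$ near zero, of either sign. Both are $2\pi$-periodic in $s$ with zero mean: $A$ by the choice of $q$, and $B$ because it is odd. They satisfy $(1+zA)^2+zB^2=1+z$. Thus there is a $z_0>0$ such that

$$2A+zA^2+B^2=1,\qquad 1+zA\ge\tfrac12\qquad\text{for }|z|\le z_0. \tag{3}$$

For $z>0$ this is Kuiper's corrugation in the form used in [12]. For $z<0$ it is hyperbolic, like the loop of [15], and at $z=0$ it is parabolic.

Let $f$ be a timelike immersion with $h=f^*\eta$, and set

$$Z=df({\rm grad}_h\theta),\qquad \kappa=h^{-1}(d\theta,d\theta),\qquad z=\kappa\xi^2 .$$

Then $\eta(Z,df)=d\theta$ and $\eta(Z,Z)=\kappa$. Where $|z|\le z_0$ we define

$$\Gamma(p,df,\xi,s)=\int_0^s\left[\xi^2A(z,s')\,Z+\xi B(z,s')\,\nu\right]ds',$$

$$f_\lambda=f+\lambda^{-1}\,\Gamma(p,df,\xi,\lambda\theta). \tag{4}$$

The function $\Gamma$ is smooth in all its arguments, periodic in $s$, and zero when $\xi=0$. From (3) we obtain the exact identity

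$$(df+\partial_s\Gamma\,d\theta)^*\eta=h+\xi^2(2A+zA^2+B^2)\,d\theta^2=h+\xi^2d\theta^2. \tag{5}$$

**Lemma 1.** *Let $f$ be a smooth immersion, and let $\xi$ be smooth with compact support in a ball. Suppose $f^*\eta+\xi^2d\theta^2<g$. Then there are smooth immersions $f'$, equal to $f$ outside ${\rm supp}\,\xi$, for which $f'-f$ and $f'^*\eta-f^*\eta-\xi^2d\theta^2$ are uniformly as small as we wish. If $f$ is an embedding, $f'$ can be taken to be one.*

*Proof.* Suppose first that $|z|\le z_0$. We have $f_\lambda-f=O(1/\lambda)$ and $df_\lambda=df+\partial_s\Gamma\,d\theta+O(1/\lambda)$. Hence (5) gives the claim on the metric, and $f_\lambda$ is an immersion for large $\lambda$.

Let $f$ be an embedding. Suppose that $f_\lambda(p_\lambda)=f_\lambda(q_\lambda)$ with $p_\lambda\ne q_\lambda$ along a sequence $\lambda\to\infty$. One of the two points lies in ${\rm supp}\,\xi$. Along a subsequence, both therefore converge to the same point $p$, and their normalized coordinate difference converges to some $w\neq0$. Integrate $df_\lambda$ along the segment that joins them and divide by its length. In the limit, at $p$,

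$$0=df(w)+(\xi^2\bar AZ+\xi\bar B\nu)\,d\theta(w),$$

where $\bar A$ and $\bar B$ lie in the ranges of $A(z,\cdot)$ and $B(z,\cdot)$. The scalar product with $Z$ gives $(1+z\bar A)\,d\theta(w)=0$. By (3), $d\theta(w)=0$, and then $df(w)=0$, which is impossible. So $f_\lambda$ is injective for large $\lambda$, and it is an embedding by (F2).

In general, the forms $h+c\,\xi^2d\theta^2$ with $0\le c\le1$ are all Lorentzian. On ${\rm supp}\,\xi$, the number $\kappa$ is thus bounded for all metrics near this compact family. For large $m$ the amplitude $\xi/\sqrt m$ obeys $|z|\le z_0$ for all of them. We apply the first case $m$ times with this amplitude. ∎

**Lemma 2.** *Let $f_0$ be a smooth strictly short immersion (embedding), and let $c>0$. For every $\varepsilon$ there is a smooth strictly short immersion (embedding) within $\varepsilon$ of $f_0$ whose defect has norm less than $c$, in any prescribed Riemannian metric.*

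*Proof.* Choose a smooth function $0<s<1$ with $2s|D|<c$. By (2), $(1-s)D=\sum_{j\ge1}\xi_j^2d\theta_j^2$. Add these terms one at a time by Lemma 1. At step $j$, move the map by less than $2^{-j}\varepsilon$ and keep the error in the metric between $\pm2^{-j-1}sD$. The hypothesis of Lemma 1 then holds at every step.

Only finitely many steps affect each compact set, so the result is a smooth immersion. Its defect lies between $sD/2$ and $3sD/2$. If $f_0$ is an embedding, the result is injective, and (F2) applies once $\varepsilon$ is small enough. ∎

### C. Removal of a small defect

Fix a unit timelike vector field $U$, and measure tensors with the Riemannian metric $e=g+2U^\flat\otimes U^\flat$. Given a short immersion $f_0$ with unit normal $\nu_0$, measure ambient vectors over each point of $M$ in the comoving norm

$$|df_0(w)+s\nu_0|_*^2=e(w,w)+s^2 .$$

This norm is needed because the Lorentz group is not compact, so a bound on $f^*\eta$ does not bound $df$.

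**Lemma 3.** *There are constants $c_n,C_n>0$, depending only on $n$, with the following property. Let $f_0$ be a smooth strictly short immersion (embedding) with $|D|\le c_n$, and let*

$$\alpha<\alpha_n=\frac1{8J+9}.$$

*For every $\varepsilon$ there is a $C^{1,\alpha}$ isometric immersion (embedding) $f$ with*

$$|f-f_0|<\varepsilon,\qquad |df-df_0|_*\le C_n|D|^{1/2}. \tag{6}$$

*Proof.* We alternate smoothing and corrugation, as in [12]. To handle noncompactness, we act on a compact region that grows very slowly from one stage to the next.

*Admissible differentials.* Call $dF$ admissible if $|dF-df_0|_*\le1/10$. If $c_n\le1/10$, this implies $|F^*\eta-g|<1/2$. In orthonormal frames adapted to $U$, the admissible data range over one compact set, the same at every point. So, for $c_n$ small and $|\xi d\theta|^2\le2c_n$, the corrugation of a map with admissible differential obeys

$$|z|\le z_0,\qquad |\partial_s\Gamma\,d\theta|_*\le C_n'\,|\xi\,d\theta|, \tag{7}$$

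where $C_n'$ depends only on $n$.

*Parameters.* Fix the decomposition (2) for $D$. Choose $\sigma\in(0,1)$ so small that

$$P=(J+1)(2+3\sigma)+\sigma\quad\text{satisfies}\quad\alpha<\frac1{4P+1}.$$

Let $\varrho\ge0$ be a smooth proper function on $M$. Put

$$\delta_k=\delta_0^{\,2^k},\qquad R_k=m_k+1-2^{1-k},\qquad K_k=\{\varrho\le R_k\},$$

where $\delta_0\le1/4$, and $0=m_0=m_1\le m_2\le\dots$ are integers that tend to infinity. Then $R_{k+1}\ge R_k+2^{-k}$ and $\delta_k\le2^{-k-1}$.

At stage $k$, the letter $C$ denotes constants that depend on the fixed data and on an upper bound for $R_{k+1}$, but not otherwise on $k$ or $\delta_0$. Every smallness condition below has the form $\delta_k\le\delta_*(R_{k+1})$, for a positive nonincreasing function $\delta_*$ determined by the fixed data. All of them hold if $\delta_0\le\delta_*(1)$ and $m_k$ grows slowly enough. In particular, we may assume

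$$C\delta_k^\sigma\le1,\qquad 4\delta_k\le\min\left(\varepsilon,|D|^{1/2}\right)\ \text{ on }K_{k+1}. \tag{8}$$

Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $1$ below $1/2$ and to $0$ above $1$. Define

$$\zeta_0=0,\qquad \zeta_{k+1}=\zeta\big(2^k(\varrho-R_k)\big),\qquad \omega_k=1-(1-\delta_k)\zeta_k^2 .$$

We construct smooth maps $f_k$ with admissible differentials, such that $f_k-f_0$ and

$$E_k=g-f_k^*\eta-\omega_kD$$

vanish outside $K_k$, and

$$\|E_k\|_0\le\delta_k^{1+\sigma},\qquad \|f_k-f_0\|_2\le\delta_k^{-P}. \tag{9}$$

Here $\|\cdot\|_l$ is the $C^l$ norm on $K_{k+1}$. The conditions are trivial for $k=0$. Assume them for $k$, and write

$$\delta=\delta_k,\qquad \tau=\delta^{2+3\sigma},\qquad \ell=\tau\delta^P .$$

*Smoothing.* Let $S$ be convolution at scale $\ell$, defined with a fixed atlas and partition of unity. It obeys the usual bounds $\|ST\|_{i+l}\le C\ell^{-l}\|T\|_i$ and $\|ST-T\|_i\le C\ell\|T\|_{i+1}$. Set $F_0=f_0+S(f_k-f_0)$ and $\tilde E=SE_k$. By (9) and the definition of $E_k$, we have $\|E_k\|_1\le C\delta^{-P}$. Hence, for $0\le l\le J+1$,

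$$\|F_0-f_k\|_1+\|\tilde E-E_k\|_0\le C\tau,\qquad \|F_0\|_{1+l}\le C\ell^{-l},\qquad\|\tilde E\|_l\le C\delta^{1+\sigma}\ell^{-l}. \tag{10}$$

Smoothing enlarges supports by at most $C\ell$. Thus $\zeta_{k+1}=1$ on the supports of $F_0-f_0$, $\tilde E$ and $\zeta_k$.

*Amplitudes.* Put $b=1-\delta_{k+1}-(1-\delta_k)\zeta_k^2$. Then $b\ge\delta/2$ and $\zeta_{k+1}^2b=\omega_k-\omega_{k+1}$. For small $\delta$, (10) gives $\tilde E\le bD$, and also $L_j(bD+\tilde E)\ge\delta/C$ on $K_{k+1}\cap{\rm supp}\,\chi_j$. We can therefore define the smooth functions

$$\xi_j=\zeta_{k+1}\,\chi_j\sqrt{L_j(bD+\tilde E)} .$$

By (2),

$$\sum_j\xi_j^2d\theta_j^2=(\omega_k-\omega_{k+1})D+\tilde E\le2(\omega_k-\omega_{k+1})D. \tag{11}$$

The derivatives of order $l\ge1$ of the radicand are bounded by $C(2^{lk}+\delta\ell^{-l})\le C\delta\ell^{-l}$. Together with its lower bound, this gives $\|\xi_j\|_l\le C\ell^{-l}$ for $l\le J+1$.

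*Corrugation.* Let $\lambda_i=\ell^{-1}\tau^{-i}$. For $i=1,\dots,J$, obtain $F_i$ from $F_{i-1}$ by applying (4), with frequency $\lambda_i$, to all the terms of class $i$ at once. Their supports are disjoint. As long as the differentials stay admissible, the chain rule gives by induction on $i$

$$\|F_i\|_{1+l}\le C\lambda_i^{\,l},\qquad 0\le l\le J+1-i .$$

Indeed, each derivative of the phase costs $C\lambda_i$, while each derivative of the other arguments of $\Gamma$ costs at most $C\lambda_{i-1}$. For the same reason,

$$\|F_i-F_{i-1}\|_0+\|dF_i-dF_{i-1}-\partial_s\Gamma\,d\theta\|_0\le C\lambda_{i-1}/\lambda_i=C\tau. \tag{12}$$

Set $f_{k+1}=F_J$. Equations (5) and (10)–(12) give

$$\|E_{k+1}\|_0\le C\tau\le\delta_{k+1}^{1+\sigma},\qquad \|f_{k+1}-f_0\|_2\le C\lambda_J=C\delta^{-2P+\sigma}\le\delta_{k+1}^{-P}.$$

This is (9) for $k+1$, and the support conditions also hold.

*Admissibility is preserved.* Fix $p\in M$, and let $m$ be the first index with $\zeta_m(p)\ne0$. At $p$, the difference $\omega_k-\omega_{k+1}$ vanishes for $k<m-1$. It is at most $1$ for $k=m-1$ and $k=m$, and at most $\delta_k$ afterwards. Hence $\sum_k(\omega_k-\omega_{k+1})^{1/2}\le3$.

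By (7) and (11), the terms $\partial_s\Gamma\,d\theta$ added at $p$, up to any given step, have total norm at most $3\sqrt2\,JC_n'|D|^{1/2}$. The errors in (10) and (12) amount to at most $C\tau\le\delta_k$ per stage, and they occur only when $p\in K_{k+1}$. By (8), their sum is at most half of $\min(\varepsilon,|D|^{1/2})$.

So each new map obeys (6), with $\varepsilon/2$ in place of $\varepsilon$ and with $C_n=3\sqrt2\,JC_n'+1$. If $C_nc_n^{1/2}\le1/10$, its differential is admissible, and the induction closes.

*Convergence.* On a fixed compact set, $\omega_k=\delta_k$ for large $k$, so $f_k^*\eta\to g$. There $df_{k+1}-df_k$ is $O(\delta_k^{1/2})$ and its derivative is $O(\delta_k^{-2P})$. By interpolation, its $C^\alpha$ norm is

$$O\big(\delta_k^{(1-\alpha)/2-2P\alpha}\big).$$

The exponent is positive. Hence $f_k$ converges in $C^{1,\alpha}$ to an isometric immersion $f$ that obeys (6).

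Finally, $|(df-df_0)w|_*\le|df_0w|_*/10$ for all $w$. Every point therefore has a convex coordinate neighbourhood, independent of $f$, on which $f$ is injective. If $f_0$ is an embedding, we decrease $\varepsilon$ at the outset according to (F2), and then $f$ is an embedding. ∎

### D. The exact condition for approximation

**Theorem 1.** *Let $f_0:M\to\mathbb R^{1,n}$ be a smooth immersion (embedding), and let $\alpha<\alpha_n$.*

*(a) If $f_0$ is strictly short, then for every $\varepsilon$ there is a $C^{1,\alpha}$ isometric immersion (embedding) $f$ with $|f-f_0|<\varepsilon$.*

*(b) The map $f_0$ is a locally uniform limit of $C^1$ isometric immersions (embeddings) if and only if it is short.*

*Proof.* Part (a) is Lemma 2 followed by Lemma 3. If $f_0$ is short, multiply its time component by $1+\sigma$ and its space components by $1-\sigma$. The new map is strictly short. Letting $\sigma\to0$ proves sufficiency in (b).

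For necessity, fix $p$ and $0<\sigma<1$. In a small chart around $p$ we have $g\le g'$, where $g'$ is the constant Lorentzian form $g_p+\sigma e_p$. Choose linear coordinates with $p=0$ and $g'=-dt^2+dx^2$, and take a cylinder $|t|\le3R$, $|x|<R$ in the chart. Every isometric $C^1$ map $F=(T,X)$ satisfies there

$$|dX|^2+dt^2\le dT^2+|dx|^2. \tag{13}$$

We now exchange the two times, as in the Potapov-Ginzburg transform of linear operator theory [16]. By (13), $dT$ does not vanish on $g'$-timelike vectors. We may assume that it is positive on those with $dt>0$.

Let $q=(t_q,x_q)$ with $|t_q|,|x_q|<R$. For every $|x|<R$, the points $(\pm3R,x)$ lie in the timelike future and past, respectively, of both $p$ and $q$. So $T(p)$ and $T(q)$ lie between $T(-3R,x)$ and $T(3R,x)$. Thus $(t,x)\mapsto(T,x)$ is a $C^1$ diffeomorphism whose image contains the segment between the images of $p$ and $q$.

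By (13), the map $(T,x)\mapsto(t,X)$ does not increase Euclidean lengths. Along that segment this gives

$$\eta\big(F(q)-F(p),F(q)-F(p)\big)\le-t_q^2+|x_q|^2 .$$

Since $R$ does not depend on $F$, the inequality passes to the limit $f_0$. Letting $q\to p$, and then $\sigma\to0$, we find $f_0^*\eta\le g$ at $p$. ∎

## III. Inflation without homogeneity

From now on $n=4$, so that $J=50$ and $\alpha<1/409$.

### A. Arbitrary globally hyperbolic universes

By Theorem 1.2 and Lemma 3.5 of [8], every globally hyperbolic spacetime can be written as

$$M=\mathbb R\times\Sigma,\qquad g=-\beta\,dt^2+g_t,\qquad 0<\beta\le1, \tag{14}$$

where the $g_t$ are Riemannian metrics on the Cauchy surface $\Sigma$. We shall construct a strictly short immersion of (14) into (1), along which $\psi$ follows a prescribed smooth function $\psi_*(t)>0$.

First, there are a function $c_0(t)>0$ and a Riemannian metric $\bar g$ on $\Sigma$ with $c_0^2\bar g\le g_t$. To find them, exhaust $\Sigma$ by compact sets $\Sigma_k$, with $\Sigma_0$ empty. Take nonincreasing numbers $\mu_k\in(0,1]$ with $g_t\ge\mu_kg_0$ on $[-k,k]\times\Sigma_k$. Choose positive smooth functions with $c_0^2\le\mu_k$ for $k-1\le|t|\le k$, and $b\le\mu_k$ on $\Sigma_k\setminus\Sigma_{k-1}$. Then $\bar g=bg_0$ works.

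Second, there is a proper immersion $F:\Sigma\to\mathbb R^4$. Indeed, the bundle $T\Sigma\oplus\det T\Sigma$ is oriented, and its second Stiefel-Whitney class $w_2+w_1^2$ vanishes on any 3-manifold, so the bundle is trivial. By Hirsch's theorem in its $C^0$-dense form [17], every continuous map $\Sigma\to\mathbb R^4$ can then be uniformly approximated by immersions. We apply this to a proper map. If $\Sigma$ has a proper embedding in $\mathbb R^4$, we take that as $F$.

After a translation, $F(\Sigma)$ misses a ball around the origin. Compose $F$ with the embedding $y\mapsto s(|y|)\,y/|y|$, where $s>0$ and $s'<0$. Both $s$ and $|s'|$ can be made smaller than any prescribed positive continuous function. Since $F$ is proper, we obtain in this way an immersion (embedding), again called $F$, with

$$|F|\le1,\qquad |dF|^2\le\bar g .$$

Now define $f_0$ by

$$N=N(t),\qquad \big(\mathbf r,\ \psi-\psi_*(t)\big)=c(t)\,F(x),\qquad 0<c\le\psi_*/2 .$$

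This is an immersion, and it is an embedding if $F$ is. With $Q=4+5\psi_*^2e^{2N}$, Eq. (1) gives

$$f_0^*\eta\le\left(-\tfrac14\psi_*^2\dot N^2+2\dot\psi_*^2\right)dt^2+Q\left(\dot c^2dt^2+c^2\bar g\right).$$

Choose $N(t)$ so that the first bracket equals $-2$. Then choose $c(t)$ with $Q\dot c^2<1$ and $Qc^2<c_0^2$. A partition of unity with small positive weights provides such a $c$, as small as we wish. We obtain

$$f_0^*\eta<-dt^2+g_t\le g. \tag{15}$$

**Theorem 2.** *Let $(M,g)$ be any smooth globally hyperbolic 4D spacetime, written as in (14). Let $\psi_*(t)>0$ be smooth and $\epsilon>0$.*

*(a) There is a $C^{1,\alpha}$ isometric immersion of all of $M$ into the LB vacuum with $|\psi/\psi_*-1|<\epsilon$.*

*(b) If $\Sigma$ embeds properly in $\mathbb R^4$, the immersion can be taken to be an embedding.*

*(c) If $\Sigma$ is compact, $M$ has a proper $C^1$ isometric embedding in $\mathbb R^{1,4}$ if and only if $\Sigma$ embeds smoothly in $\mathbb R^4$. In that case it has one of class $C^{1,\alpha}$.*

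*Proof.* Take $c<\epsilon\psi_*/2$. Parts (a) and (b) follow from (15) and Theorem 1(a), because the LB vacuum is open in $\mathbb R^{1,4}$.

By (15), $|\partial_tX^0|\ge1$ along $f_0$. For compact $\Sigma$ the map $f_0$ is therefore proper, and so is every map at bounded distance from it. This proves sufficiency in (c).

Conversely, let $f$ be a proper $C^1$ isometric embedding. It sends each line $\mathbb R\times\{x\}$ to a timelike curve that leaves every compact set at both ends. Such a curve crosses the hyperplane $X^0=0$ exactly once, and transversally. The crossing points define a $C^1$ embedding of $\Sigma$ in $\mathbb R^4$, which can be smoothed because $\Sigma$ is compact. ∎

Suppose in particular that the inflaton has a timelike gradient, that its level sets are compact Cauchy surfaces, and that $V>0$. The lapse of this foliation is bounded on each slice, so a suitable function of $\phi$ serves as $t$ in (14). Choosing $\psi_*^2=3/(8\pi GV)$, we obtain

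$$\left|\frac{8\pi G}{3}\,\psi^2\,V(\phi)-1\right|<\epsilon \tag{16}$$

on the whole spacetime, for any $\epsilon>0$. This is the relation of [5], with neither symmetry nor slow roll assumed.

### B. Slow roll and the fifth coordinate

The hypersurfaces of Theorem 2 are strongly folded. For a nearly homogeneous universe we can instead use a slightly wrinkled FRW hypersurface.

Let $g_F=-dt^2+a^2d\mathbf x^2$, on $I\times\mathbb R^3$, be an expanding inflaton background with

$$0\le\gamma=-\dot H/H^2\le\gamma_*<\tfrac12 .$$

The time interval $I$ may be infinite. Regard $H$ as a function of $a$, continued as a constant if $a$ has a finite final value. Define

$$\psi_F^2=a\int_a^\infty\frac{da'}{a'^2H(a')^2},\qquad v_F=-\frac{\psi_F^2}{a}.$$

Then $\dot v_F=1/\dot a$, so the hypersurface $u=a$, $v=v_F$, $\mathbf r=\mathbf x$ of (1) carries exactly the metric $g_F$. This is the classical embedding [6] in LB coordinates. For $a'\ge a$ we have $H(a)\ge H(a')\ge H(a)(a/a')^{\gamma_*}$, and therefore

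$$1\le H^2\psi_F^2\le\frac1{1-2\gamma_*}. \tag{17}$$

Let $e_F=dt^2+a^2d\mathbf x^2$ and $0<\delta<1$. The embedding $f_0$ given by

$$u=a,\qquad v=(1+\delta)\,v_F,\qquad\mathbf r=\sqrt{1-\delta}\;\mathbf x \tag{18}$$

induces $g_F-\delta e_F$, and along it $\psi^2=(1+\delta)\psi_F^2$.

**Theorem 3.** *Let $g$ be any smooth metric on $I\times\mathbb R^3$ with $-\delta e_F<g-g_F<\delta e_F$. Then $g$ has a global $C^{1,\alpha}$ isometric embedding in the LB vacuum, on which*

$$1<H^2\psi^2<\frac{1+2\delta}{1-2\gamma_*},\qquad 1-\frac{\gamma_*}3<\frac{8\pi G}{3}\,\psi^2\,V(\phi)<\frac{1+2\delta}{1-2\gamma_*}. \tag{19}$$

*Here $H$ and $\phi$ are the background functions. For small $\delta$, the differential of the embedding differs from that of (18) by $O(\sqrt\delta)$ in the comoving norm, uniformly in space and time.*

*Proof.* The defect of (18) lies strictly between $0$ and $2\delta e_F$. Apply Theorem 1(a), with $\varepsilon$ so small that the image stays in the LB vacuum and $\psi_F^2<\psi^2<(1+2\delta)\psi_F^2$. Then (19) follows from (17) and the exact Friedmann relation $8\pi GV=(3-\gamma)H^2$.

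For small $\delta$, take $U$ along $\partial_t$. Then $|D|=O(\delta)$, Lemma 3 applies directly, and (6) gives the last statement. ∎

No bound on the derivatives of $g-g_F$ is needed. Scalar, vector and tensor perturbations of all wavelengths are included, without linearization. In the gauge $\delta\phi=0$, the quantity $V(\phi)$ in (19) is the true local value of the potential.

### C. Smooth hypersurfaces are FRW

The regularity in these theorems cannot be raised to $C^2$. The algebraic part of the following argument belongs to the work of Stephani and Barnes on perfect fluids [18].

**Theorem 4.** *Let $(g,\phi)$ be a smooth solution of the Einstein-inflaton equations with timelike $\nabla\phi$ and pressure ${\rm p}<0$. If $g$ has a $C^2$ isometric immersion in $\mathbb R^{1,4}$, then it is locally FRW and $\phi$ is homogeneous.*

*Proof.* The frame $(df,\nu)$ is $C^1$, so the Gauss and Codazzi equations hold for the continuous shape operator $W$ in the sense of distributions. The Gauss equation gives ${\rm Ric}=({\rm tr}\,W)W-W^2$, so $W$ commutes with the Ricci tensor.

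Let $U$ be the unit vector along $\nabla\phi$. Since $\rho+{\rm p}=-g(\nabla\phi,\nabla\phi)>0$, the Ricci tensor has the two eigenspaces $\mathbb RU$ and $U^\perp$. Hence $W$ is diagonalizable, with eigenvalue $k_0$ on $U$ and eigenvalues $k_1,k_2,k_3$ on $U^\perp$. The Einstein equations read

$$8\pi G\rho=k_1k_2+k_2k_3+k_3k_1,\qquad -8\pi G{\rm p}=k_0(k_i+k_j)+k_ik_j\quad(1\le i<j\le3).$$

Subtracting two of the pressure equations gives $(k_1-k_2)(k_0+k_3)=0$. If $k_3=-k_0$, then $8\pi G{\rm p}=k_0^2\ge0$, which is excluded. By symmetry, $k_1=k_2=k_3=k$. The second fundamental form is thus

$$K=kg+b\,U^\flat\otimes U^\flat,\qquad 3k^2=8\pi G\rho,\qquad kb=4\pi G(\rho+{\rm p}).$$

In particular, $k$ and $b$ are smooth and nowhere zero.

For $w,w',w''\in U^\perp$, the Codazzi equation gives $w(k)\,g(w',w'')=w'(k)\,g(w,w'')$, so $w(k)=0$. Locally, then, $\rho$ is a function of $\phi$. So are $g(\nabla\phi,\nabla\phi)=2(V-\rho)$ and $b$. It follows that $U^\flat=-dt$ for a function $t(\phi)$.

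The Codazzi equation $(\nabla_UK)(w,w')=(\nabla_wK)(U,w')$ now becomes

$$g(\nabla_wU,w')=H\,g(w,w'),\qquad H(t)=-\dot k/b .$$

Hence $g=-dt^2+a(t)^2\bar g$, with $\bar g$ independent of time. By the Gauss equation, each slice has constant curvature $k^2-H^2$. ∎

## IV. Some examples

### A. Polynomial and hyperbolic potentials

The hypothesis of Theorem 3 on the background can be read from the potential. Put

$$s=-\sqrt{4\pi G}\,\frac{\dot\phi}{H},\qquad s_V=\frac{V'}{\sqrt{16\pi G}\,V},$$

so that $\gamma=s^2$. The exact field equations give

$$\frac{ds}{d\ln a}=(3-s^2)(s_V-s).$$

If $\gamma\le\gamma_*$ initially, this bound therefore persists as long as $s_V^2\le\gamma_*$. With $G=M_p^{-2}$, the three potentials of [5] give:

| Potential | Range in which (19) holds |
|---|---|
| $m^2\phi^2/2$ | $\phi^2\ge M_p^2/(4\pi\gamma_*)$ |
| $\lambda\phi^4/4$ | $\phi^2\ge M_p^2/(\pi\gamma_*)$ |
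| $V_0\sinh^2(\beta\phi)$ | $\tanh^2(\beta\phi)\ge M_p^2\beta^2/(4\pi\gamma_*)$ |

For instance, take $\gamma_*=10^{-2}$ and $\delta=10^{-4}$. Every such perturbed universe is then induced exactly by (1), with $0.996<8\pi G\psi^2V/3<1.021$.

### B. Closed universes

The manifolds $S^3$, $T^3$ and $S^2\times S^1$ embed in $\mathbb R^4$. Every globally hyperbolic universe with one of these Cauchy surfaces therefore embeds properly in flat 5D space, whatever its matter content.

The lens spaces with nontrivial finite fundamental group, such as $\mathbb{RP}^3$, do not embed in $\mathbb R^4$ [19]. Universes with these Cauchy surfaces have isometric immersions but no proper isometric embedding, even when they are FRW.

### C. Black holes

The Kruskal spacetime and the exterior of a subextremal Kerr black hole are globally hyperbolic, with Cauchy surface $\mathbb R\times S^2$. By Theorem 2(b), both embed globally in (1). Thus Kasner's impossibility theorem [7] fails in the class $C^{1,\alpha}$.

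## V. Final comments

We have shown that one flat 5D vacuum, with a single time, induces all globally hyperbolic 4D spacetimes. The result is exact and global, and it requires neither analyticity nor symmetry. For single-field inflation, FRW geometry originates in the smoothness of the hypersurface: a $C^2$ hypersurface must be FRW, while $C^{1,\alpha}$ hypersurfaces carry every inhomogeneous globally hyperbolic solution.

Two limitations should be kept in mind. First, these theorems are kinematical. The construction provides no pointwise extrinsic curvature, and we have given no equation of motion for the hypersurfaces. In particular, since $\psi_*$ is arbitrary in Theorem 2, the 5D vacuum equations allow the relation (16) but do not force it. Second, the exponent $1/409$ has not been optimized, and much larger exponents are known in the Riemannian case [12,13]. We have not determined the exponent at which FRW rigidity sets in.
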